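# Gaussian Approximation of Relay Quantization and the Capacity of Uplink Networks at High Link Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ users that reach a decoder only through $L$ relays. Each relay observes a linear combination of the inputs in independent Gaussian noise and has a noiseless link of finite rate to the decoder. We show that Gaussian compress-and-forward attains the sum capacity exactly once all link rates exceed a finite threshold depending only on the channel gains. The sole assumption is that the gain matrix keeps its rank when any one relay is removed. For one user this covers every network with at least two relays, including the Gaussian primitive diamond channel, at all signal-to-noise ratios. The converse couples the output of an arbitrary quantizer with that of an additive white Gaussian noise (AWGN) channel.

## I. Introduction

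In a centralized radio network, base stations digitize their received signals and send the bits to a common decoder. Modeling this step as AWGN gives the compress-and-forward rate, which is known to be achievable. It is much less clear that nothing better is possible. A relay may decode part of a message or a lattice combination of codewords [6], and the users may place their codewords deep inside the quantization cells. The capacity has remained open even for one user and two relays [2], [3], [12].

Kipnis and Reeves [1] justified the AWGN model for the random spherical code, by coupling its output with an AWGN observation so that the two are close in mean square. We carry this idea over to arbitrary quantizers and use it to prove a converse. The coupling error is then no longer small in general. It is, however, described by one monotone function per relay, and we show that at high rates this error cannot increase the information reaching the decoder.

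### A. Overview of Main Contributions

Let $g_i\in\mathbb R^K$ be the gain vector and $C_i$ the link rate of relay $i\in\mathcal L=\{1,\dots,L\}$. Rates are in nats. For $A\subseteq\mathcal L$ and $a\in[0,\infty)^L$, put $k_i=1-e^{-2a_i}$ and
$$\Phi_A(a)=\frac12\log\det\Big(I+\sum_{i\in A}k_ig_ig_i^\top\Big),\qquad r_A(a)=\Phi_A(a)+\sum_{i\notin A}(C_i-a_i).$$
The Gaussian compress-and-forward rate is
$$R_{\rm CF}=\max_{a}\min_{A\subseteq\mathcal L}r_A(a).\tag{1}$$
Our main inequality says that arbitrary quantizers, acting on an arbitrary input, convey no more information than Gaussian test channels of the same large conditional rates. We apply it in two settings.

- *Uplink networks* (Section III). The sum capacity equals (1) whenever all $C_i$ exceed a finite threshold. Neither the codebooks nor the relay maps are restricted.
- *Diamond channels* (Section IV). For one user and two relays, each with signal-to-noise ratio (SNR) $s$ and link rate $C$, the capacity is $\log(\sqrt{1+2s+s^2e^{-4C}}-se^{-2C})$ for all sufficiently large $C$.

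We do not compute the threshold, and we do not determine the capacity below it.

### B. Background and Related Works

Sanderovich, Shamai, Steinberg and Kramer [3] showed that (1) is optimal for one user if the codebook is Gaussian and unknown to the relays. Extensions to several users appear in [4], [5]. Without these restrictions, the capacity is known within an additive constant [7].

For one relay and a direct link, Wu, Barnes and Özgür [8] proved that no finite link rate matches an infinite one. Related converses use optimal transport [9] and auxiliary random variables [10]. For two relays, Wu, Özgür, Peleg and Shamai [11] improved the cut-set bound, and Gündüz, Liu and Liu [12] recently gave a further upper bound. To our knowledge, no upper bound for unrestricted codes has been shown to meet (1) at positive finite link rates.

The coupling in [1] relies on rotational invariance, which a general quantizer lacks. We replace it by Föllmer's drift [13], [14]. The monotonicity that results is a linearized form of Costa's concavity of entropy power [15]. Our use of Fisher information follows the converses for Gaussian inputs in [16], [5]. Auxiliary variables that create conditional independence appear in [17], and auxiliary receivers in [18]. Changing the joint law of the noises while keeping the relevant marginals goes back to Sato [19], and was used for relays in [9]. Polyanskiy and Wu [20] used Wasserstein distance in a converse for the interference channel.

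Section II states the coupling and the main inequality, and Sections III and IV apply them. Section V proves the inequality, and Section VI concludes. Supporting proofs are in the appendices.

## II. Main Results

Except for quantizer outputs, our random variables are tuples of vectors in $\mathbb R^n$. Matrices act on the tuple index, and $\mathcal N(0,\Sigma)$ has covariance $\Sigma\otimes I_n$. We write $\langle V,V'\rangle_n=\frac1n\mathbb E[V\cdot V']$ and $\|V\|_n^2=\langle V,V\rangle_n$.

**Definition 1 (Quantized array).** Fix nonzero $g_1,\dots,g_L\in\mathbb R^K$. An input is a random tuple $X=(X_1,\dots,X_K)$ whose Gram matrix satisfies $(\langle X_p,X_q\rangle_n)_{p,q}\preceq I$. Relay $i$ observes $Z_i=S_i+B^i_1$, where $S_i=g_i^\top X$ and the $B^i$ are independent standard Brownian motions in $\mathbb R^n$, independent of $X$. Its output is $J_i=f_i(Z_i)$, where $f_i$ is any measurable map with finite range. We write $J_A=(J_i)_{i\in A}$.

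**Assumption 1 (Redundancy).** Each $g_i$ lies in the span of the others.

This holds when $K=1$ and $L\ge2$, and for generic gains when $L>K$.

### A. Coupling with AWGN

Consider one relay and drop its index. Suppose $H(J|X)\le na$ with $a>0$, and let $k=1-e^{-2a}$ and $T=k^2/(1-k)$. For $0\le\tau\le T$ define
$$t(\tau)=\frac1k-\frac1{k+\tau},\qquad Z_\tau=S+B_{t(\tau)},\qquad Y_\tau=(k+\tau)Z_\tau-kS.$$
Thus $Z_\tau$ runs from $S$ to $Z$.

In the *reference model*, $X\sim\mathcal N(0,I)$ and $J$ is replaced by $U=S+B_{1/k}$. This is $Z$ plus independent noise of variance $1/(e^{2a}-1)$, as in [1]. A covariance computation shows that
$$Y_\tau=\tau U+W_\tau,\tag{2}$$
where $W$ is a Brownian motion independent of $(X,U)$. A superscript $\circ$ marks quantities in this model. In particular, $I^\circ(X;U_A)=n\Phi_A(a)$.

An arbitrary quantizer has a similar representation. For $\tau<T$, let $v_\tau$ be $\nabla_z\log\mathbb P(J=j\mid Z_\tau=z)$ evaluated at $(J,Z_\tau)$, and put
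$$U_\tau=Z_\tau+\frac{v_\tau}{k+\tau},\qquad\psi(\tau)=\|U_\tau-S\|_n^2-\frac1k.$$
Note that $U_\tau$ is a function of $(J,Z_\tau)$ alone.

**Theorem 1.** *In the filtration $\sigma(X,J,Z_s:s\le\tau)$, the process $U_\tau$ is a martingale, and there is a standard Brownian motion $W$ such that*
$$Y_\tau=\int_0^\tau U_s\,ds+W_\tau.\tag{3}$$
*In particular, $W$ is independent of $(X,J)$. The function $\psi$ is nondecreasing, $\int_0^T\psi\le0$, and for $s\le\tau<T$,*
$$\mathbb E[v_\tau\mid X,Z_{[0,\tau]}]=0,\qquad\|v_\tau\|_n^2=(k+\tau)+(k+\tau)^2\psi(\tau),\tag{4}$$
$$\frac2n\big[H(J|Z_s)-H(J|Z_\tau)\big]=\log\frac{k+\tau}{k+s}+\int_s^\tau\psi.\tag{5}$$

In the reference model $U_\tau\equiv U$ and $\psi\equiv0$. In general, $\psi$ controls the error made by freezing $U_\tau$ at one time.

**Corollary 2.** *For $0\le M<T$,*
$$Y_M=MU_M+W_M-\Xi,\qquad Y_T-Y_M=(T-M)(U_M+\Xi')+W_T-W_M,\tag{6}$$
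*where $\mathbb E[\Xi|X]=0$ and*
$$\|\Xi\|_n^2=M^2\psi(M)-2\int_0^Ms\psi(s)\,ds,\qquad\|\Xi'\|_n^2\le\frac1{T-M}\int_M^T\psi-\psi(M),\tag{7}$$
$$\langle\Xi,Y_M\rangle_n=-\int_0^M(M-s)\psi(s)\,ds,\qquad\langle W_M,U_M\rangle_n=-\int_0^M\psi.\tag{8}$$

Both statements are proved in Appendix A. To compare with [1], take $M=0$ and let $d_0=\|Z-\mathbb E[Z|X,J]\|_n^2$. The corollary then places this quantization error within mean square distance $n(d_0-e^{-2a})$ of Gaussian noise that has variance $e^{-2a}$ and is independent of $(X,J)$.

### B. Bounds on Mutual Information

**Theorem 3.** *Under Assumption 1, there are finite $a^*,\kappa>0$, depending only on the gains, with the following property. For every $n$, every input and all quantizers such that $H(J_i|X)\le na_i$ with $a_i\ge a^*$,*
$$\epsilon:=\Phi_{\mathcal L}(a)-\frac1nI(X;J_{\mathcal L})\ge0,\tag{9}$$
*and for every $A\subseteq\mathcal L$,*
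$$\frac1nI(X;J_A)\le\Phi_A(a)+\kappa\epsilon.\tag{10}$$

The term $\kappa\epsilon$ is necessary. A single relay can exceed $\Phi_{\{i\}}(a)$ by decoding the input, but such an input is a poor one for the whole array. The proof is in Section V.

## III. Application to Uplink Networks

The users have independent messages and power constraints $\|X_p\|_n^2\le1$. Relay $i$ sends $J_i=f_i(Z_i)$, which takes at most $e^{nC_i}$ values, and the decoder sees only $J_{\mathcal L}$. The sum capacity is the supremum of the sum rates attainable with vanishing average error probability.

**Theorem 4.** *Under Assumption 1, there is a finite $C^*$, depending only on the gains, such that the sum capacity equals $R_{\rm CF}$ whenever $\min_iC_i\ge C^*$.*

*Proof. Achievability.* Distributed compression followed by multiple-access decoding achieves the sum rate $\Phi_{\mathcal L}(a)$ under the Berger–Tung conditions [3]–[5]. In our notation these read $r_A(a)\ge r_{\mathcal L}(a)$ for all $A$.

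Let $a$ attain (1). Since $A\mapsto r_A(a)$ is submodular, the union $A_0$ of its minimizers is a minimizer. If $a_i>0$ for some $i\notin A_0$, lowering $a_i$ slightly would raise the minimum. Hence $a_i=0$ outside $A_0$, and $r_{\mathcal L}(a)=\Phi_{A_0}(a)\le r_{A_0}(a)$. So the conditions hold and $\Phi_{\mathcal L}(a)=R_{\rm CF}$.

*Converse.* Subtract the means of the inputs and translate the relay maps accordingly. The Gram matrix is then diagonal and at most $I$. Put $r=I(X;J_{\mathcal L})/n$ and $a_i=H(J_i|X)/n$. By Fano's inequality, it suffices to show $r\le R_{\rm CF}$. The $J_i$ are independent given $X$, so
$$r\le\frac1nI(X;J_A)+\sum_{i\notin A}(C_i-a_i).\tag{11}$$

Let $\Gamma=\sum_ig_ig_i^\top$ and $\Phi_\infty=\frac12\log\det(I+\Gamma)$. Choose $\bar a\ge a^*+1$ with
$$e^{-2(\bar a-1)}\operatorname{tr}\Gamma\le\min\{1/2,\,1/(2\kappa)\}.$$
If some $a_j<\bar a$, then (9), applied with the rates $\max\{a_i,\bar a\}$, gives
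$$r\le\tfrac12\log\det(I+\Gamma-e^{-2\bar a}g_jg_j^\top).$$
If all $a_i\ge\bar a$ and $2\kappa\epsilon>1$, then $r\le\Phi_\infty-1/(2\kappa)$. In both cases $r$ is below $\Phi_\infty$ by a fixed margin. Since $R_{\rm CF}\to\Phi_\infty$ as $\min_iC_i\to\infty$, a large $C^*$ settles these cases.

In the remaining case put $a_i'=a_i-2\kappa\epsilon\ge\bar a-1$. As $0\le\partial\Phi_A/\partial a_i\le|g_i|^2e^{-2a_i}$, we have
$$\Phi_A(a)-\Phi_A(a')\le\min\{\kappa\epsilon,\epsilon\}.$$
Thus (9) gives $r\le r_{\mathcal L}(a')$. For $A\ne\mathcal L$, (10) and (11) give
$$r\le\Phi_A(a')+2\kappa\epsilon+\sum_{i\notin A}(C_i-a_i)\le r_A(a').\qquad∎$$

## IV. Application to Diamond Channels

### A. Symmetric Networks

**Corollary 5.** *Let $K=1$, $L\ge2$, $g_i^2=s>0$ and $C_i=C$. For all sufficiently large $C$, the capacity is the solution $R\in(0,LC)$ of*
$$R=\frac12\log\Big(1+Ls\big(1-e^{-2(C-R/L)}\big)\Big).$$
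*For $L=2$ it equals $\log(\sqrt{1+2s+s^2e^{-4C}}-se^{-2C})$.*

*Proof.* The objective in (1) is concave and symmetric in $a$, so we may take equal $a_i$. Then $r_A$ is concave in $|A|$, and its minimum is at $A=\emptyset$ or $A=\mathcal L$. The first value decreases in $a_i$ and the second increases, so they are equal at the optimum. For $L=2$ the equation is quadratic in $e^R$. ∎

### B. Oblivious Relays and Decoding Relays

The relays in compress-and-forward do not use the codebooks. In the range of Theorem 4, knowledge of the codebooks therefore has no value for the sum rate. Gaussian codebooks, which are assumed in the Gaussian converses of [3], [5], are optimal there.

Neither hypothesis of Theorem 4 can simply be dropped. In the symmetric network with $0<LC\le\frac12\log(1+s)$, the relays can decode and deliver $LC>R_{\rm CF}$. With a single relay, decoding achieves $\min\{C,\frac12\log(1+s)\}>R_{\rm CF}$ for every finite $C>0$.

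## V. Proof of Main Result

We prove two bounds, both exact in the reference model. The first shows that, for a good code, the negative parts of the $\psi_i$ are concentrated at small times. The second couples one relay's noise with that of the others, and shows that such a negative part loses information.

Replace $X$ by its coordinates in an orthonormal basis of the span of the $g_i$. Assumption 1 then gives $\Gamma\succ g_ig_i^\top$. Fix $\gamma<1$ with $\gamma\Gamma\succ g_ig_i^\top$ for all $i$.

A *Gaussian observation* is $FX+N$ with $N\sim\mathcal N(0,\Sigma)$ independent of $X$. Its *SNR matrix* is $F^\top\Sigma^{-1}F$. Let $n\delta$ be the relative entropy of an observation with SNR matrix $\gamma\Gamma$ with respect to its reference law. By data processing, this relative entropy is at most $n\delta$ for smaller SNR matrices and at least $n\delta$ for larger ones.

We choose a small $\eta$, a large $w$, and a large multiple $M$ of $w$, in this order and depending only on the gains. We then choose $a^*$ so that all $T_i\ge M+M^2$. Throughout, $w\le\tau\le M-w$. In particular, $k_i\ge1/2$ and $1-1/w\le t_i(\tau)\le1$. Constants in $O(\cdot)$ depend only on the gains, and those in $O_w(\cdot)$ also on $w$.

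We use Stam's inequality [21]: if $R\in\mathbb R^m$ has conditional score $\rho$ given $V$, then
$$h(R|V)\ge\frac m2\log\frac{2\pi em}{\mathbb E|\rho|^2}.\tag{12}$$

### A. An Auxiliary Receiver

Fix nonempty sets $D\subseteq A\subseteq\mathcal L$. Let $G$ have rows $g_i^\top$, $i\in A$, and let $\mathbf k=\operatorname{diag}(k_i)$. The inverse covariance of $U_A$ in the reference model is $P=(GG^\top+\mathbf k^{-1})^{-1}$. Let $\Delta$ be the $D\times D$ block of
$$\mathbf k-P=\mathbf kG(I+G^\top\mathbf kG)^{-1}G^\top\mathbf k.$$
Then $0\preceq\Delta\preceq I$ and $\Delta_{ii}\ge c_0$, where $c_0>0$ depends only on the gains.

Below, $Y_\tau$, $Z_\tau$ and $S$ are tuples indexed by $D$. Put $\lambda_i=k_i+\tau$ and $\Lambda=\operatorname{diag}(\lambda_i)$. With an independent $N\sim\mathcal N(0,I-\Delta/w)$, define
$$Q=\frac1w\Delta^{1/2}(Y_{\tau+w}-Y_\tau)+N,\qquad\bar V=\Lambda^{-1}(Y_\tau+\Delta^{1/2}Q).$$

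Let $\sigma_i^2=1/\lambda_i-1/(\lambda_i+w)$, so that $E_i=(Z_{i,\tau+w}-Z_{i,\tau})/\sigma_i$ is standard Gaussian. We have
$$Y_{i,\tau+w}-Y_{i,\tau}=wZ_{i,\tau}+(\lambda_i+w)\sigma_iE_i,\tag{13}$$
and $\sqrt{w/2}\le\lambda_i\sigma_i\le(\lambda_i+w)\sigma_i\le\sqrt{2w}$. Hence $\Theta_i=(\Delta^{1/2}Q)_i-k_iS_i$ is a linear function of $X$ plus Gaussian noise, with bounded coefficients and variance. Moreover,
$$\bar V_i=Z_{i,\tau}+\frac{\Theta_i}{\lambda_i},\qquad\bar R_i:=\frac{Z_{i,\tau+w}-\bar V_i}{\sigma_i}=E_i-\frac{\Theta_i}{\lambda_i\sigma_i}.\tag{14}$$

Consider the reference model. By (2), $\Lambda\bar V$ equals $(\tau I+\Delta)U_D$ plus $\mathcal N(0,\tau I+\Delta)$ noise independent of $(X,U_A)$. Set
$$V=\bar V-\Lambda^{-1}P_{D,A\setminus D}U_{A\setminus D},\qquad R_i=\frac{Z_{i,\tau+w}-V_i}{\sigma_i}.\tag{15}$$
Since $\tau I+\Delta=\Lambda-P_{DD}$, the tuple $\Lambda(U_D-V)$ equals $(PU_A)_D$ minus that noise. Computing covariances shows that $U_D-V\sim\mathcal N(0,\Lambda^{-1})$ is independent of $(V,U_{A\setminus D})$. When $X$ is also given, $U_D$ has inverse covariance $\Lambda+\Delta$. The chain rule therefore gives
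$$2\Phi_A(a)=\frac2nI^\circ(X;U_{A\setminus D},\bar V)+\log\det(I+\Lambda^{-1}\Delta).\tag{16}$$
Also, $U_i-Z_{i,\tau+w}$ has variance $1/(\lambda_i+w)$ and is independent of $(Z_{i,\tau+w},V_i)$. Thus, in the reference model,
$$(V_i,R_i)\sim\mathcal N\big(0,\operatorname{diag}(|g_i|^2+t_i(\tau),1)\big).\tag{17}$$

We return to an arbitrary input and arbitrary quantizers. Write
$$\mathcal F(R|V)=\|\nabla_r\log p(R|V)+R\|_n^2,$$
$$b_i(\tau)=\Delta_{ii}\psi_i(\tau+w)+w\big(\psi_i(\tau+w)-\psi_i(\tau)\big).$$

**Lemma 6.** *Let $\Omega$ be conditionally independent of $(N,(B^i)_{i\in D})$ given $(X,\bar V)$. For $i\in D$, let $V_i$ be a function of $(\Omega,\bar V)$ and put $R_i=(Z_{i,\tau+w}-V_i)/\sigma_i$. Suppose $(V_i,R_i)$ is a square integrable variable plus independent nondegenerate Gaussian noise. Then*
$$\frac2nI(X;J_D|\Omega,\bar V)\le\log\det(I+\Lambda^{-1}\Delta)+\sum_{i\in D}\Big[b_i(\tau)+\mathcal F(R_i|V_i)+(\|R_i\|_n^2-1)_+\Big].$$

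*Proof.* We have $H(J_D|\Omega,\bar V)\le\sum_iH(J_i|V_i)$. Since $\bar V$ is a function of $(X,Z_\tau,Q)$, we also have $H(J_D|X,\Omega,\bar V)\ge H(J_D|X,Z_\tau,Q)$. Hence
$$I(X;J_D|\Omega,\bar V)\le\sum_{i\in D}\big[H(J_i|V_i)-H(J_i|Z_{i,\tau})\big]+I(J_D;Q|X,Z_\tau).\tag{18}$$

Consider a summand and drop $i$. The chain $J-Z_{\tau+w}-V$ is Markov, so
$$H(J|V)=H(J|Z_{\tau+w})+h(R|V)-h(R|V,J).$$
If $\rho$ is the score of $R$ given $V$, its score given $(V,J)$ is the orthogonal sum $\rho+\sigma v_{\tau+w}$. Integration by parts gives $\|\rho\|_n^2=\mathcal F+2-m$, where $\mathcal F=\mathcal F(R|V)$ and $m=\|R\|_n^2$. Put $f=(\lambda+w)/\lambda$. By (4),
$$\|\rho+\sigma v_{\tau+w}\|_n^2=f+fw\psi(\tau+w)+\mathcal F+1-m.$$
The maximum entropy bound, (12), and $\log x\le x-1$ now give
$$\frac2n\big[h(R|V)-h(R|V,J)\big]\le\log f+w\psi(\tau+w)+\frac{\mathcal F}f+\Big(1-\frac1f\Big)(m-1).$$
By (5), $\frac2n[H(J|Z_\tau)-H(J|Z_{\tau+w})]\ge\log f+w\psi(\tau)$. So $2/n$ times the summand is at most
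$$w\big(\psi(\tau+w)-\psi(\tau)\big)+\mathcal F+(m-1)_+.$$

For the last term of (18), equation (13) shows that $Q$ given $(X,Z_\tau)$ is Gaussian with covariance $I+\Delta^{1/2}\Lambda^{-1}\Delta^{1/2}$. Given also $J_D$, the increments (13) remain independent across $i$. Their scores are
$$\rho_i=\frac{v_{i,\tau+w}-E_i/\sigma_i}{\lambda_i+w},\qquad\|\rho_i\|_n^2=\frac1w+\psi_i(\tau+w).$$
Let $\rho_Q$ be the score of $Q$ under the same conditioning. Given $Q$, the conditional means of $(\rho_i)$ and $-N$ are $\Delta^{1/2}\rho_Q/w$ and $(I-\Delta/w)\rho_Q$. Thus $\rho_Q$ is the conditional mean of $\Delta^{1/2}(\rho_i)-N$, and
$$\|\rho_Q\|_n^2\le|D|+\sum_i\Delta_{ii}\psi_i(\tau+w).$$
By (12) and $\log x\le x-1$,
$$\frac2nI(J_D;Q|X,Z_\tau)\le\log\det(I+\Lambda^{-1}\Delta)+\sum_i\Delta_{ii}\psi_i(\tau+w).\qquad∎$$

The pair $(V_i,R_i)$ reveals little more about $X$ than one relay does, whereas $\delta$ refers to almost the whole array. The next lemma, proved in Appendix B, uses this gap.

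**Lemma 7.** *For each $\eta\in(0,1)$ there is $\varepsilon_0>0$, depending only on $\eta$ and the gains, such that the following holds. Let $(V,R)=FX+N_1+\xi+N_2$, where:*

- *$N_1$ is centered Gaussian and independent of $X$, and $N_2$ is centered Gaussian and independent of $(X,N_1,\xi)$;*
- *$F$ is within $\varepsilon_0$ of the matrix with rows $g_i^\top$ and $0$, and $\operatorname{Cov}N_2$ is within $\varepsilon_0$ of $I$;*
- *$FF^\top+\operatorname{Cov}N_1+\operatorname{Cov}N_2=\operatorname{diag}(s,1)$ with $\frac12\le s\le1+|g_i|^2$.*

*Then $\mathcal F(R|V)=O(\eta\delta+\|\xi\|_n^2)$, with a constant independent of $\eta$.*

### B. The First Bound

Put $e_A=\frac2nI(X;J_A)-2\Phi_A(a)$ and $e=e_{\mathcal L}$.

**Lemma 8.** *For small $\eta$ and large $w$,*
$$e_A\le\sum_{i\in A}b_i(\tau)+\delta,\qquad e\le\sum_{i\in\mathcal L}b_i(\tau)-\delta.$$

*Proof.* Take $D=A$, constant $\Omega$, and $V=\bar V$. By (14) and (17), Lemma 7 applies for large $w$ with $N_1=\xi=0$. Choose $\eta$ so that $\sum_i\mathcal F(R_i|V_i)\le\delta$. The constraint on the Gram matrix of $X$ gives $\|R_i\|_n^2\le1$ and
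$$I(X;\bar V)\le I^\circ(X;\bar V)-D_{\rm KL}(P_{\bar V}\|P^\circ_{\bar V}).$$
Now use $I(X;J_A)\le I(X;\bar V)+I(X;J_A|\bar V)$, Lemma 6 and (16). This proves the first inequality.

When $A=\mathcal L$, (14) shows that $\bar V$ has SNR matrix $\Gamma+O(1/w)\succeq\gamma\Gamma$. The relative entropy is then at least $n\delta$, which proves the second. ∎

### C. The Second Bound

**Lemma 9.** *Fix a relay $\ell$, and let $\Xi,\Xi'$ be its errors in Corollary 2. For large $w$ and $M$,*
$$\begin{aligned}e\le{}&\frac{2\mu}{M^2}\int_0^M(M-s)\psi_\ell(s)\,ds+\sum_{i\ne\ell}b_i(\tau)+O\Big(\delta+\frac{\|\Xi\|_n^2}{M^2}+\|\Xi'\|_n^2\Big)\\&+O(w^{-1/2})\Big(|\psi_\ell(M)|+\frac1M\int_0^M|\psi_\ell|\Big),\end{aligned}$$
*where $c_1\le\mu\le|g_\ell|^2$ and $c_1>0$ depends only on the gains.*

*Proof.* Take $A=\mathcal L$ and $D=\mathcal L\setminus\{\ell\}$. In this proof the unindexed symbols $g,k,T,S,B,Y,Z,U,W,\psi$ refer to relay $\ell$, and $t=t_\ell(M)$.

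*Step 1: the coupling.* Write $\bar V=FX+N_V$ with $N_V\sim\mathcal N(0,\Sigma)$. By (14), $\Sigma=I+O(1/w)$, and the rows of $F$ are $g_i^\top+O(1/w)$, $i\ne\ell$. By Assumption 1 there is a vector $c=O(1)$ with $F^\top c=kg$.

Let $N'$ be independent Gaussian noise of variance $M-c^\top\Sigma c$. Like $W_M$, the variable $c^\top N_V+N'$ is $\mathcal N(0,M)$ and independent of $(X,J_\ell)$. Keep $X$, all of $J_{\mathcal L}$, and all variables of the other relays. Redraw the path of relay $\ell$ from its conditional law given $(X,J_\ell,W_M)$, with
$$W_M=c^\top N_V+N',\qquad\text{equivalently}\qquad kS+W_M=c^\top\bar V+N'.\tag{19}$$
The joint law of $(X,J_\ell,B)$ is unchanged, so Corollary 2 still holds. Any Gaussian variable built linearly from $N$ and the other paths is a multiple of $W_M$ plus a Gaussian variable independent of $(X,J_\ell,B)$.

Put $\Omega=(J_\ell,Z_M)$. It satisfies the conditional independence hypothesis of Lemma 6. By (6),
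$$kS+W_M=(k+M)Z_M-MU_M+\Xi.\tag{20}$$
Make the same construction in the reference model, with $U_\ell$ in place of $J_\ell$. There $\Xi=0$, so (19) and (20) make $Z_M$ a function of $(U_\ell,\bar V,N')$. Hence
$$I^\circ(X;\Omega,\bar V)=I^\circ(X;U_\ell,\bar V).\tag{21}$$

*Step 2: the information in $(\Omega,\bar V)$.* Let $d=\Sigma c$. Then $N_V=dW_M/M+N''$, where $N''$ is independent of $(X,J_\ell,B)$ and has covariance $\Sigma''=\Sigma-dd^\top/M$. By (20),
$$V':=\bar V-\frac dM\big((k+M)Z_M-MU_M\big)=F'X+N''+\frac dM\Xi,$$
where $F'=\Sigma''\Sigma^{-1}F$. The subtracted term is a function of $\Omega$, and $I(X;\Omega)=I(X;Z_M)$. Therefore
$$I(X;\Omega,\bar V)\le h(Z_M,V')-h(B_t)-h(N'').$$
Equality holds in the reference model, where $V'=F'X+N''$ is conditionally independent of $U_\ell$ given $Z_M$.

Let $\Pi$ be the inverse covariance of $(Z_M,V')$ in the reference model, and let
$$\Sigma_*=\big(I+gg^\top/t+F'^\top(\Sigma'')^{-1}F'\big)^{-1}.$$
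The Woodbury identity gives $\Pi_{V'Z}=-\Sigma^{-1}F\Sigma_*g/t$ and $0\preceq\Pi_{V'V'}\preceq(\Sigma'')^{-1}$. Bound $h(Z_M,V')$ by its cross-entropy against the reference Gaussian. Since $\Xi$ is uncorrelated with $X$ and $N''$, and the Gram matrix of $X$ is at most $I$,
$$\frac2n\big[I(X;\Omega,\bar V)-I^\circ(X;\Omega,\bar V)\big]\le-\frac{2k\,g^\top\Sigma_*g}{Mt}\langle\Xi,Z_M\rangle_n+O\Big(\frac{\|\Xi\|_n^2}{M^2}\Big).\tag{22}$$
We have $\langle\Xi,Z_M\rangle_n=\langle\Xi,Y_M\rangle_n/(k+M)$ and $(k+M)t=M/k$. By (8), the first term on the right is the first term of the lemma, with $\mu=k^2g^\top\Sigma_*g$. The bounds on $\mu$ follow from $I\preceq\Sigma_*^{-1}=O(1)$.

*Step 3: the other relays.* Define $V$ by (15), with $U_M$ in place of $U_\ell$. It is a function of $(\Omega,\bar V)$. By (14) and Step 1, for $i\in D$,
$$(V_i,R_i)=F_iX+\alpha\frac{W_M}M+\alpha'U_M+N_3.\tag{23}$$
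Here $\alpha=O(1)$, $\alpha'=O(w^{-1/2})$, and the rows of $F_i$ are within $O(w^{-1/2})$ of $g_i^\top$ and $0$. The Gaussian variable $N_3$ is independent of $(X,J_\ell,B)$ and has covariance $I+O(w^{-1/2})$. The same coefficients occur in the reference model.

Both $W_M$ and $U_M-S$ are uncorrelated with $X$. Comparing second moments with (17), and using (8) and the definition of $\psi$, we get
$$(\|R_i\|_n^2-1)_+=O(w^{-1/2})\Big(|\psi(M)|+\frac1M\int_0^M|\psi|\Big).\tag{24}$$

The increment $W_T-W_M$ is independent of $(X,W_M,U_M)$. The law of (23) is therefore unchanged if we replace $N_3$ by
$$(\alpha'-\alpha)\frac{W_T-W_M}{T-M}+N_2,$$
where $N_2$ is independent Gaussian noise with the remaining covariance, again $I+O(w^{-1/2})$. By (6), the expression becomes
$$F_iX+\alpha\frac{Y_M}M+(\alpha'-\alpha)\frac{Y_T-Y_M}{T-M}+\xi+N_2,\qquad\xi=\alpha\frac\Xi M-(\alpha'-\alpha)\Xi'.$$
The first three terms equal $(F_i+\alpha'g^\top)X$ plus Gaussian noise independent of $X$. In the reference model $\xi=0$, so (17) verifies the covariance hypothesis of Lemma 7. Hence
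$$\mathcal F(R_i|V_i)=O\big(\delta+\|\Xi\|_n^2/M^2+\|\Xi'\|_n^2\big).\tag{25}$$

Finally, $I(X;J_{\mathcal L})\le I(X;\Omega,\bar V)+I(X;J_D|\Omega,\bar V)$. Apply (21) and (22) to the first term, apply Lemma 6 with (24) and (25) to the second, and subtract (16). ∎

### D. Proof of Theorem 3

Let $u_i=\max\{-\psi_i,0\}$ and $u=\sum_iu_i$. These functions are nonincreasing. Put
$$\nu_i=\int_0^Mu_i,\qquad\nu=\sum_i\nu_i,\qquad e_-=\max\{-e,0\},\qquad\beta=\frac\nu{M^2}+e_-.$$
Since $\psi_i$ is nondecreasing and has nonpositive integral, for $s\le M$ we have
$$\psi_i(s)\le\frac1{T_i-M}\int_M^{T_i}\psi_i\le\frac{\nu_i}{M^2}.\tag{26}$$
As $c_0\le\Delta_{ii}\le1$, it follows that
$$b_i(\tau)\le wu_i(\tau)-(w+c_0)u_i(\tau+w)+2w\nu_i/M^2.\tag{27}$$
Lemma 8 then gives
$$\delta+(w+c_0)u(\tau+w)\le wu(\tau)+2w\beta.\tag{28}$$

Let $q=w/(w+c_0)<1$. Iterating (28) from $u(w)\le\nu$ yields
$$u(jw)\le q^{j-1}\nu+O_w(\beta),\qquad1\le j\le M/w.$$
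We have $\sum_jjq^j=O_w(1)$, $q^{M/w}=O_w(M^{-2})$, and $\int_0^wsu(s)\,ds\le w\nu$. Consequently
$$u(M-w)+\frac1{M^2}\int_0^Msu(s)\,ds+\delta=O_w(\beta),\tag{29}$$
where the bound on $\delta$ uses (28) at $\tau=M-w$.

Choose $\ell$ with $\nu_\ell\ge\nu/L$, and apply Lemma 9 at $\tau=M-w$. By (26) and (29), its first term is at most $-2c_1\nu_\ell/M+O_w(\beta)$, and its last term is at most $O(w^{-1/2})\nu_\ell/M+O_w(\beta)$. By (7), (26), (27) and (29), all other terms are at most $O_w(\beta)$. For large $w$ we obtain
$$e\le-\frac{c_1\nu}{LM}+O_w\Big(\frac\nu{M^2}+e_-\Big).$$
Now fix $w$ and take $M$ large enough that
$$e\le-\frac{c_1\nu}{2LM}+O_w(e_-).\tag{30}$$

If $e>0$, the right side of (30) is nonpositive, a contradiction. This proves (9), with $e_-=2\epsilon$. By (30) and (29), both $\nu$ and $\delta$ are at most a constant times $\epsilon$. The first inequality of Lemma 8 at $\tau=w$, together with (27), now gives (10). ∎

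## VI. Conclusions

We extended the coupling of quantization with Gaussian noise from random spherical codes to arbitrary quantizers. This gave the exact sum capacity of Gaussian uplink networks that satisfy Assumption 1, at all sufficiently large finite link rates. The smallest valid threshold, the full capacity region, and networks with as many users as relays remain open.

## Appendix A: Proofs of Theorem 1 and Corollary 2

We first work in the original time $t$, with $\mathcal G_t=\sigma(X,J,B_{[0,t]})$. Differentiating the Gaussian kernel gives
$$v=\frac{\mathbb E[B_1-B_t\mid\mathcal G_t]}{1-t},$$
which implies the first part of (4).

Given $(X,B_1)$, the process $B$ is a Brownian bridge. In that larger filtration, $(B_1-B_t)/(1-t)$ is a martingale and is the drift of $B$. Projecting onto $\mathcal G_t$ shows that $v$ and $\tilde B=B-\int v\,dt$ are martingales. By Lévy's characterization, $\tilde B$ is a Brownian motion.

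Put $\lambda=k+\tau$, so that $dt=d\tau/\lambda^2$. Then $W=\int\lambda\,d\tilde B$ is a standard Brownian motion in $\tau$, and
$$dY=(Z+v/\lambda)\,d\tau+dW,\qquad dU=d\tilde B+dv/\lambda.$$
This proves (3), the martingale property, and the monotonicity of $\psi$. Since $U_\tau-S=B_t+v/\lambda$ is an orthogonal sum and $t=1/k-1/\lambda$, the second part of (4) follows.

The probabilities $p_j=\mathbb P(J=j\mid S+B_t)$ are bounded martingales in the filtration of $(X,B)$. Itô's formula for $-\sum_jp_j\log p_j$ gives
$$\frac d{dt}H(J|S+B_t)=-\frac12\mathbb E|v|^2,$$
and hence (5). Finally, $\log((k+T)/k)=2a$ and $H(J|X)\le na$ imply $\int_0^T\psi\le0$. This proves Theorem 1.

For the corollary, (6) is (3) with
$$\Xi=\int_0^M(U_M-U_s)\,ds,\qquad\Xi'=\frac1{T-M}\int_M^T(U_s-U_M)\,ds.$$
The martingale property gives $\mathbb E[\Xi|X]=0$ and, for $s,s'\le M$,
$$\langle U_M-U_s,U_M-U_{s'}\rangle_n=\psi(M)-\psi(\max\{s,s'\}).$$
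Integrating proves the identity in (7). The inequality in (7) is Jensen's.

By (4), $\langle U_s-S,Y_s-sS\rangle_n=(k+s)t(s)=s/k$. Thus (3) gives
$$\langle U_s-S,Y_M-MS\rangle_n=M/k+(M-s)\psi(s),\qquad s\le M,$$
which proves the first part of (8). For the second, pair $U_M-S$ with $W_M=Y_M-MS-\int_0^M(U_s-S)\,ds$. ∎

## Appendix B: Proof of Lemma 7

We need a standard smoothing estimate (compare [23]). Let $0<c<1$, let $N$ be standard Gaussian and independent of $\zeta$, and let $p$ be the density of $\hat\zeta=\zeta+\sqrt cN$. With $\mathsf W_2$ denoting the Wasserstein distance between laws,
$$\mathbb E|\nabla\log p(\hat\zeta)+\hat\zeta|^2\le\frac4{c^2}\mathsf W_2^2\big(\zeta,\mathcal N(0,(1-c)I)\big).\tag{31}$$

To prove it, let $D(x)$ and $\mathcal I(x)$ be the relative entropy and relative Fisher information of $\zeta+\sqrt xN$ with respect to $\mathcal N(0,(1-c+x)I)$. Convexity gives $D(x)\le\mathsf W_2^2/(2x)$, and de Bruijn's identity gives $D'=-\mathcal I/2$. When the noise is added as a Brownian motion, $(1-c+x)$ times the relative score is a reverse martingale, so $\mathcal I$ is nonincreasing. Hence $c\,\mathcal I(c)/4\le D(c/2)\le\mathsf W_2^2/c$.

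Fix $0<c<1/(1+|g_i|^2)$, depending only on the gains, such that
$$\frac{g_ig_i^\top}{1-c(1+|g_i|^2)}\prec\gamma\Gamma.$$
Put $\Sigma=\operatorname{diag}(s,1)$ and $D_\eta=\operatorname{diag}(1,\sqrt\eta)$. If $\varepsilon_0/\eta$ is small, we can decompose
$$N_2=(0,\sqrt{1-\eta}\,N')+D_\eta\big(N_3+\sqrt c\,\Sigma^{1/2}N\big),$$
where the three Gaussian variables are independent, $N'$ and $N$ are standard, and $\operatorname{Cov}N_3=I-c\Sigma+O(\varepsilon_0/\eta)$.

The Gaussian observation $\zeta_0=D_\eta^{-1}(FX+N_1)+N_3$ has reference law $\mathcal N(0,(1-c)\Sigma)$. For small $\varepsilon_0/\eta$, its SNR matrix is at most
$$\frac{g_ig_i^\top}{1-cs}+O(\varepsilon_0/\eta)\,I\preceq\gamma\Gamma.$$
Its relative entropy with respect to that law is therefore at most $n\delta$. Let $\zeta=\Sigma^{-1/2}(\zeta_0+D_\eta^{-1}\xi)$. Talagrand's inequality [22] states that $\mathsf W_2^2\le2D_{\rm KL}$ relative to a Gaussian of covariance at most $I$. With the triangle inequality, it gives
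$$\mathsf W_2^2\big(\zeta,\mathcal N(0,(1-c)I)\big)\le4n\delta+4n\|\xi\|_n^2/\eta.$$

By construction, $\Sigma^{1/2}(\zeta+\sqrt cN)=(V,R_0)$, where $R=\sqrt\eta R_0+\sqrt{1-\eta}N'$. So (31) yields $\mathcal F(R_0|V)=O(\delta+\|\xi\|_n^2/\eta)$. The convolution identity for scores reads
$$\nabla_r\log p(R|V)+R=\sqrt\eta\;\mathbb E\big[\nabla_{r_0}\log p(R_0|V)+R_0\bigm|V,R\big].$$
Thus $\mathcal F(R|V)\le\eta\,\mathcal F(R_0|V)$, which proves the lemma. ∎

## References

[1] A. Kipnis and G. Reeves, "Gaussian approximation of quantization error for estimation from compressed data," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[2] B. Schein, *Distributed Coordination in Network Information Theory*, Ph.D. thesis, MIT, 2001.

[3] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] Y. Zhou, Y. Xu, W. Yu, and J. Chen, "On the optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

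[5] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[6] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," arXiv:1701.02043.

[9] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249.

[10] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

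[11] X. Wu, A. Özgür, M. Peleg, and S. Shamai, "New upper bounds on the capacity of primitive diamond relay channels," in *Proc. IEEE Inf. Theory Workshop*, 2019.

[12] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

[13] H. Föllmer, "An entropy approach to the time reversal of diffusion processes," in *Stochastic Differential Systems*, Springer, 1985.

[14] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 49, 2013.

[15] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[16] E. Ekrem and S. Ulukus, "An outer bound for the vector Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[17] A. B. Wagner and V. Anantharam, "An improved outer bound for multiterminal source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

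[18] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[19] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[20] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[21] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inform. Control*, vol. 2, 1959.

[22] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[23] S. G. Bobkov, I. Gentil, and M. Ledoux, "Hypercontractivity of Hamilton–Jacobi equations," *J. Math. Pures Appl.*, vol. 80, 2001.
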